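\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\he}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\err}{err}
\newcommand{\N}{\mathbb N}
\newcommand{\down}{\mathord{\downarrow}}

\title{Weighted HOM-Problem for Locally Finite\\ and Tropical Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Given a weighted tree automaton and a nondeleting, nonerasing tree
  homomorphism, the weighted HOM-problem asks whether the image is a
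  regular weighted tree language.  In this paper, the problem is shown to
  be decidable over every finite semiring, and hence over every computable
  locally finite semiring, with no further restriction on the input.
  Equality of two images is decidable as well.  Over the tropical and the
  arctic semiring, in contrast, the problem is $\Sigma^0_2$-complete.  More
  generally, over a computable, commutative, idempotent semiring whose
  elements are all comparable with~$1$, it is decidable if and only if the
  semiring is locally finite.
\end{abstract}

\section{Introduction}
Weighted automata~\cite{schutzenberger} replace the yes-or-no answer of a
finite-state automaton by a value from a semiring.  The choice of the
semiring determines what is measured, for example a number of runs, a degree
of truth, or a least cost.  It also determines which questions can be
answered algorithmically.  Equivalence of weighted automata is decidable
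over the rationals and over finite semirings, but not over the tropical
semiring~\cite{krob}.

The same automata can be run on trees~\cite{tata,fulvog}, where copying
becomes a new source of difficulty.  A tree homomorphism may duplicate a
subtree, whereas a finite-state tree automaton cannot compare two large
subtrees.  The homomorphic image of a regular tree language is therefore
sometimes regular and sometimes not, and the \emph{HOM-problem} is the task
of telling these cases apart.  After several decades it was proved decidable
by \textsc{Godoy}, \textsc{Gim\'enez}, \textsc{Ramos}, and
\textsc{\`Alvarez}~\cite{ggra,gg}, together with the equality of two images.
It is EXPTIME-complete~\cite{creus}.

In the weighted version, each tree receives the sum of the weights of its
preimages.  \textsc{Maletti} and \textsc{N\'asz}~\cite{mn} represented such
images by weighted grammars with constraints, and \textsc{Maletti},
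\textsc{N\'asz}, and \textsc{Paul}~\cite{mnp} decided their regularity
over~$\N$ in polynomial time.  For other semirings, \textsc{N\'asz} obtained
decidability for \emph{tetris-free} homomorphisms, under which all preimages
of a tree have the same shape.  Her results cover fields~\cite{nasz-fields}
and, under an additional unambiguity assumption, zero-sum free
semirings~\cite{nasz-unamb}.

The \textsc{Boolean} solution relies on the fact that one preimage is as
good as many, and the solution over~$\N$ on the fact that no preimage can be
hidden by others.  In a finite semiring, weights may accumulate, cancel, and
absorb each other at the same time.  Nor can the problem simply be split
according to the finitely many values.  Consider the semiring $\{0,1,2\}$
that counts up to~$2$.  The trees of weight~$2$ can form the intersection of
two homomorphic images.  Emptiness of such an intersection is undecidable by
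the usual encoding of \textsc{Post}'s correspondence problem with
overlapping equality tests (cf.~\cite[Chapter~4]{tata}), in which one image
checks the even steps and the other checks the odd steps.

We prove that the weighted HOM-problem is nevertheless decidable over
\emph{every} finite semiring, and that the same holds for the equality of
two images (Theorem~\ref{thm:main}).  This extends to all computable locally
finite semirings, which include bounded distributive lattices and counting
up to a threshold and modulo a period.  The proof does not use the
\textsc{Boolean} case, and it gives no complexity bound.  We then show that
the problem is $\Sigma^0_2$-complete over the tropical and the arctic
semiring (Theorem~\ref{thm:hard}).  To our knowledge, these are the first
semirings for which it is proved undecidable.  Together, the two theorems
classify the computable, commutative, idempotent semirings in which every
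element is comparable with~$1$ (Corollary~\ref{cor:dichotomy}).

The main idea is to avoid the intersection of images altogether.  For each
preimage we build a \emph{generic} tree, in which only the equalities of
large subtrees that are forced by this one preimage survive.  The weights of
generic trees can be computed with finite memory.  A form of
\textsc{M\"obius} inversion~\cite{rota} that needs no subtraction shows that
they determine all other weights.  The main technical step is to turn
generic trees, which are formal objects, into actual trees of the same
weight.  Replacing subtrees in order to destroy unwanted equalities is an
established technique for automata with disequality
constraints~\cite{comjac,gg}; here the replacements must also preserve exact
weights.  Finally, as in~\cite{mnp}, we refute regularity by comparing a
context that is filled with equal subtrees to the same context filled with
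different ones.

\section{Preliminaries}
We write $\N=\{0,1,2,\dotsc\}$ and $[k]=\{1,\dotsc,k\}$.  Semirings need not
be commutative.  A semiring is \emph{locally finite} if each finite subset
generates a finite subsemiring, and \emph{computable} if its elements are
coded by a decidable set on which equality and both operations are
computable.  It is \emph{idempotent} if $1+1=1$.  In that case it is
partially ordered by letting $a\le b$ if $a+b=b$, and both operations are
monotone.

\subsection*{Trees, Substitutions, and Contexts}
The set of trees over a finite ranked alphabet~$\Sigma$ is~$T_\Sigma$.  For
a tree~$t$, we denote its set of positions by~$\pos(t)$, its height
by~$\he(t)$, its subtree at~$u$ by~$t|_u$, and the result of replacing that
subtree with~$t'$ by~$t[t']_u$.  The root is~$\varepsilon$, and the
\emph{depth} of a position is its length.  A position~$v$ is
\emph{below}~$u$ if $u$ is a prefix of~$v$, which includes the case $u=v$.
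Two positions are \emph{parallel} if neither is below the other.

A \emph{pattern} is a tree in which leaves may be variables, and a variable
may occur several times.  Patterns without variables are \emph{ground}.  We
write $p[t_1,\dotsc,t_k]$ for the substitution of trees for the variables
of~$p$.  A \emph{context} is a pattern with exactly one variable occurrence.

\subsection*{Tree Homomorphisms and Weighted Tree Automata}
A \emph{weighted tree automaton} (WTA) over a semiring~$S$ consists of a
finite set~$Q$ of states, a weight in~$S$ for each transition
$\sigma(q_1,\dotsc,q_k)\to q$, and final weights $f\colon Q\to S$.  Each
symbol~$\sigma$ of rank~$k$ induces the operation~$\mu_\sigma$ on~$S^Q$
given by
\[ \mu_\sigma(\nu_1,\dotsc,\nu_k)_q=\sum_{q_1,\dotsc,q_k\in Q}
   (\nu_1)_{q_1}\dotsm(\nu_k)_{q_k}\cdot
   \wt\bigl(\sigma(q_1,\dotsc,q_k)\to q\bigr)\enspace, \]
which is additive in every argument.  Evaluating $s\in T_\Sigma$ with these
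operations gives a vector~$\mu(s)$, and the WTA generates the weighted tree
language $A(s)=\sum_{q}\mu(s)_q\cdot f(q)$.  Mappings $T_\Sigma\to S$ of
this form are \emph{regular}.

For any $A\colon T_\Sigma\to S$, let $t\approx_A t'$ if $A(C[t])=A(C[t'])$
for all contexts~$C$.  This is a congruence.  If $S$ is finite, then $A$ is
regular if and only if $\approx_A$ has finite index.  Indeed, $\mu(t)$
determines the class of~$t$, and conversely the classes are the states of a
deterministic WTA whose final weights are the values of~$A$.

A \emph{tree homomorphism} $h\colon T_\Sigma\to T_\Delta$ assigns to each
$\sigma\in\Sigma$ of rank~$k$ a pattern~$h(\sigma)$ over~$\Delta$ with
variables among $x_1,\dotsc,x_k$, and
$h(\sigma(s_1,\dotsc,s_k))=h(\sigma)[h(s_1),\dotsc,h(s_k)]$.  As
in~\cite{mnp}, all homomorphisms are \emph{nondeleting} (each of
$x_1,\dotsc,x_k$ occurs in~$h(\sigma)$) and \emph{nonerasing} ($h(\sigma)$
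is not a variable).  Each tree then has finitely many preimages, so the
\emph{image}
\[ h_A(t)=\sum_{s\in h^{-1}(t)}A(s) \]
is well-defined.  The \emph{weighted HOM-problem over~$S$} asks, given the
alphabets, $h$, and a WTA for~$A$, whether $h_A$ is regular.

Every position of~$h(s)$ is produced by a position~$\zeta$ of~$s$ and a
nonvariable position~$y$ of the pattern assigned to the symbol at~$\zeta$.
We call $(\zeta,y)$ its \emph{origin} and write $u\sim_s v$ if $u$ and~$v$
have the same origin.  In that case $h(s)|_u=h(s)|_v$.  The positions with
origin $(\zeta,\varepsilon)$ are the \emph{copies of~$\zeta$}, and the
subtree at each of them is~$h(s|_\zeta)$.

\section{Substitutions in the Presence of Tags}
In this section and the next, $S$ is finite.  We fix $h\colon T_\Sigma\to
T_\Delta$ and a WTA for $A\colon T_\Sigma\to S$, and we let $K\ge1$ bound
the heights of the patterns~$h(\sigma)$.  Positions of depth at most~$K$ are
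\emph{top positions}, and the subtrees at them are \emph{top subtrees}.

Tags allow us to declare two equal subtrees different without changing
anything else.

\begin{definition}
  A \emph{tagged tree} is a tree over~$\Delta$ in which each position also
  carries a finite set of positive integers, its \emph{tags}.  Tagged
  patterns are defined likewise, with no tags on variables.  Equality takes
  tags into account, and trees without tags are \emph{plain}.  A tagged
  tree~$r$ \emph{admits} $s\in T_\Sigma$ if its underlying tree is~$h(s)$
  and any two positions $u\sim_s v$ carry the same tags.  We let
  \[ V(r)=\sum_{r\text{ admits }s}\mu(s)\qquad\text{and}\qquad
     I(r)=\sum_{r\text{ admits }s}A(s)=\sum_{q\in Q}V(r)_q\cdot f(q)
     \enspace, \]
  and we call $V(r|_u)$ the \emph{vector} of~$r$ at~$u$.
\end{definition}

On plain trees, $I$ is the image~$h_A$.  Sorting the admitted preimages by
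their root symbol and using additivity, we obtain
\begin{equation}\label{eq:rec}
  V(r)=\sum_\sigma\mu_\sigma\bigl(V(r_1),\dotsc,V(r_k)\bigr)\enspace,
\end{equation}
where $\sigma$ ranges over the symbols with $r=h(\sigma)[r_1,\dotsc,r_k]$ up
to the tags at the nonvariable positions of~$h(\sigma)$.  Thus all
occurrences of a variable must be matched by the same tagged tree.

\begin{definition}
  Tagged trees $r$ and~$r'$ \emph{agree} on a set~$\Omega$ of common
  positions if for all $u,v\in\Omega$
  \begin{enumerate}
  \item[(i)] $r$ and $r'$ have the same symbol of~$\Delta$ at~$u$,
  \item[(ii)] $r|_u=r|_v$ if and only if $r'|_u=r'|_v$, and
  \item[(iii)] $V(r|_u)=V(r'|_u)$.
  \end{enumerate}
  They have the same \emph{$d$-type} if they have the same positions of
  depth at most~$d$ and agree on them.
\end{definition}

There are finitely many $d$-types for each~$d$.  For a prefix-closed
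set~$H\subseteq\pos(r)$, let $H^+=\{uy\in\pos(r)\mid u\in H,\ |y|\le K\}$.
Applying~\eqref{eq:rec} bottom-up proves the following lemma.

\begin{lemma}\label{lm:local}
  If \textup{(i)} and~\textup{(ii)} hold on~$H^+$ and \textup{(iii)} holds
  on $H^+\setminus H$, then $r$ and~$r'$ agree on~$H^+$.
\end{lemma}

A new tag is added \emph{uniformly} to~$r$ if positions with equal subtrees
either both receive it or both do not.  This changes no equality between
subtrees, so the result agrees with~$r$ on all positions.

Next we describe what happens when a subtree loses its equalities with its
surroundings.  Let $w\in\pos(r)$, and let $U\ni\varepsilon$ be a set of top
positions of~$r|_w$.  The prefixes of~$w$ and the positions in~$wU$ are
called \emph{affected}.  We evaluate~\eqref{eq:rec} bottom-up at the proper
prefixes of~$w$, using the true vectors at all other positions, with one
change: a subtree at an affected position counts as different from every
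subtree at a position parallel to~$w$.  Applying the final weights to the
resulting vector at the root gives the \emph{isolated weight}~$I^{w,U}(r)$.
If $H$ is the set of proper prefixes of~$w$, then trees that agree on
$H^+\cup\{\varepsilon\}$ have the same isolated weight.

\begin{lemma}\label{lm:isolate}
  Let $a$ have the same $K$-type as~$r|_w$.  Suppose that $a|_y=r|_{wy}$
  for all top positions $y\notin U$, and that no $a|_y$ with $y\in U$ occurs
  in~$r$ at a position parallel to~$w$.  Then $I(r[a]_w)=I^{w,U}(r)$.
\end{lemma}

\begin{proof}
  Evaluate~\eqref{eq:rec} in~$r[a]_w$ at the proper prefixes of~$w$.  The
  symbols inspected, and the vectors used at other positions, are those
  of~$r$.  Each equality test compares two parallel positions.  If both are
  below~$w$, then the outcome is as in~$r$ because the $K$-types coincide.
  Otherwise one of them is parallel to~$w$.  If the other one is affected,
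  then its subtree contains some $a|_y$ with $y\in U$, and the test fails.
  If not, then both subtrees are unchanged.
\end{proof}

Finally, we consider substitutions in which tags prevent accidental
equalities.  The \emph{signature}~$\sig(r)$ consists of the $K$-type of~$r$
and the partial mapping that sends a top position~$y$ to~$r|_y$ whenever
this subtree is plain.  Signatures do not change when tags are renamed
injectively.  Tagged trees $r_1,\dotsc,r_k$ are \emph{private} for a tagged
pattern~$p$ if no~$r_i$ is plain and every nonplain top subtree of~$r_i$
contains a tag that occurs neither in~$p$ nor in any~$r_j$ with $j\ne i$.
The next lemma is a case distinction, which can be found in the appendix.

\begin{lemma}\label{lm:private}
  Let both $r_1,\dotsc,r_k$ and $r'_1,\dotsc,r'_k$ be private for~$p$, and
  let $\sig(r_i)=\sig(r'_i)$ for all $i\in[k]$.  Then $p[r_1,\dotsc,r_k]$
  and $p[r'_1,\dotsc,r'_k]$ have the same signature.  They agree on the set
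  formed by the positions of~$p$ and the top positions of the substituted
  trees.
\end{lemma}

\section{The Decision Procedure}
We can now state the main result.

\begin{theorem}\label{thm:main}
  Given a finite semiring~$S$, regular weighted tree languages $A$ and~$A'$
  over~$S$, and nondeleting, nonerasing tree homomorphisms $h$ and~$h'$
  into~$T_\Delta$, it is decidable
  \begin{enumerate}
  \item whether $h_A=h'_{A'}$, and
  \item whether $h_A$ is regular.
  \end{enumerate}
\end{theorem}

The proof has four parts.  First, we define generic trees relative to a
finite list of numbers, called a scale, and show that their weights are
computed with finite memory.  Second, we show that for a suitable scale
every generic tree behaves like some plain tree.  Third, we deduce that
equality of images is decidable, so regularity is semidecidable.  Finally,
we show that every nonregular image has a finite witness.  We never
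recognize a suitable scale; its existence only serves to prove that our
searches terminate.

\subsection*{Generic Trees}
Let $R$ bound the number of positions of depth at most~$2K$ in a tree
over~$\Delta$, and let $J=K(R+1)$.  A \emph{scale} is a sequence
$m_0<m_1<\dotsb<m_J$ of nonnegative integers.  Given a scale, we put
$N=m_J+1$.  A \emph{window tree} is a plain tree~$b$ with
$N\le\he(b)<N+K$, and its \emph{level} is $\ell=\he(b)-N$.  Among the $R+1$
indices~$j$ with
\[ (K-1-\ell)(R+1)\le j<(K-\ell)(R+1) \]
there is one such that no subtree of~$b$ at depth at most~$2K$ has its
height in the interval $(m_j,m_{j+1}]$.  For the least such~$j$ we call
$\kappa(b)=m_j$ the \emph{threshold} of~$b$.  All thresholds are smaller
than~$N$, and window trees of higher level have smaller thresholds.

\begin{definition}
  Let $t$ be a plain tree.  A position~$w$ is a \emph{window position} if
  $t|_w$ is a window tree.  A \emph{coloring}~$\chi$ maps the window
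  positions to~$\N$ such that positions of the same nonzero color have the
  same subtree.  The tagged tree~$t^\chi$ is obtained as follows.  For every
  window position~$w$ with $\chi(w)\ne0$, the tag~$\chi(w)$ is added to all
  positions~$u$ below~$w$ with $\he(t|_u)>\kappa(t|_w)$.  We call $t^\chi$
  \emph{legal} if window positions of the same nonzero color carry the same
  tags.
\end{definition}

For a position~$u$ of~$t$ and a window tree~$b$, let $[u]_b$ be the prefix
of~$u$ with subtree~$b$ if there is one, and let $[u]_b=0$ otherwise.  We
put $\chi(0)=0$.  For $s\in h^{-1}(t)$, let $\equiv_s$ be the equivalence
relation on the window positions and~$0$ generated by the pairs
\begin{equation}\label{eq:pairs}
  \bigl([u]_b,[v]_b\bigr)\qquad\text{with $u\sim_s v$ and
    $\he(t|_u)>\kappa(b)$.}
\end{equation}
Since a nonzero color determines its window tree, $t^\chi$ admits~$s$ if and
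only if $\chi$ is constant on the classes of~$\equiv_s$.

\begin{definition}
  Let $\chi_s$ give the color~$0$ to the class of~$0$ and pairwise distinct
  nonzero colors to the other classes of~$\equiv_s$.  The \emph{generic
  tree} of~$s$ is $g(s)=h(s)^{\chi_s}$.
\end{definition}

The pairs~\eqref{eq:pairs} link a window position only to~$0$ or to a
position with the same subtree, so $\chi_s$ is a coloring.  The tree~$g(s)$
is unique up to renaming tags, and for $s,s'\in h^{-1}(t)$
\begin{equation}\label{eq:order}
  g(s)\text{ admits }s'\quad\text{if and only if}\quad
  {\equiv_{s'}}\subseteq{\equiv_s}\enspace.
\end{equation}
Moreover, $g(s)$ is legal.  To see this, let $(w,w')=([u]_b,[v]_b)$ be one
of the pairs~\eqref{eq:pairs} with $w,w'\ne0$, and let $b'$ be a window tree
of higher level than~$b$.  Then $\kappa(b')<\kappa(b)$, so
$[w]_{b'}=[u]_{b'}\equiv_s[v]_{b'}=[w']_{b'}$.  Hence $w$ and~$w'$ carry the
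same tags.  Any two positions of the same nonzero color are connected by a
chain of such pairs.

\begin{example}
  Let $h$ be the identity on $\alpha^{(0)}$, $\gamma^{(1)}$,
  and~$\sigma^{(2)}$, and let $h(\delta)=\sigma(x_1,\gamma(x_1))$, so that
  we can take $K=2$.  For $b=\gamma^N(\alpha)$, the tree
  $t=\sigma(b,\gamma(b))$ has the window positions $1$, $2$, and~$21$, and
  the two preimages $s=\delta(b)$ and $s'=t$.  In~$g(s')$ the window
  positions have three different nonzero colors, so $g(s')$ admits
  only~$s'$.  For~$s$ we have $1\sim_s21$, which gives $1\equiv_s21$ and
  $2\equiv_s0$.  Thus $g(s)$ admits both preimages, and it has no color on
  the upper level.  The window has $K$~levels so that some level is always
  colored.
\end{example}

We call $s\in T_\Sigma$ \emph{tall} if $\he(h(s))\ge N+K-1$.  Only finitely
many trees are not tall.  The following lemma, proved in the appendix, shows
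that generic trees are built by private substitutions.

\begin{lemma}\label{lm:structure}
  Let $s\in T_\Sigma$.
  \begin{enumerate}
  \item No subtree of~$g(s)$ of height at least $N+K-1$ is plain.
  \item If $s|_\zeta$ is tall, then all copies of~$\zeta$ in~$g(s)$ carry
    the same subtree.  It is $g(s|_\zeta)$ up to renaming, and its tags occur
    only below these copies.
  \item Let $s=\sigma(s_1,\dotsc,s_k)$.  Replace in~$g(s)$ the subtrees at
    the copies of each~$i$ with tall~$s_i$ by~$x_i$.  Up to renaming, the
    resulting tagged pattern depends only on~$\sigma$, on which of the~$s_i$
    are tall, and on those~$s_i$ that are not.
  \end{enumerate}
\end{lemma}

Let $e(s)=\sig(g(s))$ if $s$ is tall, and $e(s)=s$ otherwise.  Clearly
$e(s)$ determines~$V(g(s))$.

\begin{lemma}\label{lm:finite}
  The mapping~$e$ has finite range.  Given a scale, one can compute finitely
  many trees on which $e$ takes all its values.
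\end{lemma}

\begin{proof}
  The range is finite by Lemma~\ref{lm:structure}(1).  By
  Lemmas~\ref{lm:structure} and~\ref{lm:private}, the value
  $e(\sigma(s_1,\dotsc,s_k))$ is determined by~$\sigma$ and
  $e(s_1),\dotsc,e(s_k)$.  Starting from the empty set, we repeatedly apply
  symbols to the trees collected so far and keep a result if its value
  under~$e$ is new.  This process stops, and then all values have been found.
\end{proof}

\subsection*{Removing the Tags}
We want to imitate a color by replacing the subtrees of that color with much
taller trees of the same type.  Window positions can be nested, so a
replacement must also preserve the possibility of later replacements further
down.  We record this possibility in the type.

\begin{definition}
  By induction on~$\ell$, we define for every plain tree~$a$ its
  \emph{refined type}~$\tau_\ell(a)$ and the notion of being movable.
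  \begin{itemize}
  \item The value $\tau_\ell(a)$ consists of the $2K$-type of~$a$ and the
    set of all $(y,\ell',U)$ such that $y$ is a top position, $\ell'<\ell$,
    and $a|_y$ is $(\ell',U)$-movable.
  \item Let $U$ be a set of positions of~$a$ of depth at most~$2K$.  Then $a$
    is \emph{$(\ell,U)$-movable} if for every $n\in\N$ there is a plain
    tree~$a'$ with $\tau_\ell(a')=\tau_\ell(a)$ such that $\he(a'|_y)>n$ for
    all $y\in U$ and $a'|_y=a|_y$ for all other~$y$ of depth at most~$2K$.
  \end{itemize}
  For a window tree~$b$, let
  $U_b=\{y\in\pos(b)\mid|y|\le2K,\ \he(b|_y)>\kappa(b)\}$.  A scale is
  \emph{good} if every window tree~$b$ is $(\ell,U_b)$-movable, where $\ell$
  is its level.
\end{definition}

\begin{lemma}\label{lm:good}
  A good scale exists.
\end{lemma}

\begin{proof}
  Let $m_0=0$, and suppose that $m_j$ has been chosen.  For a plain tree~$a$
  with $\he(a)>m_j$, let $U(a)$ be the set of positions~$y$ with $|y|\le2K$
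  and $\he(a|_y)>m_j$, and let $\low(a)=\min_{y\in U(a)}\he(a|_y)$.  The
  \emph{profile} of~$a$ consists of $\tau_0(a),\dotsc,\tau_{K-1}(a)$, the
  set~$U(a)$, and the subtrees at the remaining positions of depth at
  most~$2K$.  Each~$\tau_\ell$ has finite range, so there are finitely many
  profiles.  Choose $m_{j+1}>m_j$ as an upper bound for~$\low$ on every
  profile on which $\low$ is bounded.

  In the resulting scale, a window tree~$b$ with $\kappa(b)=m_j$ satisfies
  $U_b=U(b)$ and $\low(b)>m_{j+1}$.  Hence $\low$ is unbounded on the trees
  with the profile of~$b$, and these trees show that $b$ is movable as
  required.
\end{proof}

\begin{proposition}\label{prop:realize}
  Suppose that the scale is good.  Let $r=t^\chi$ be legal, and let
  $H=\{u\in\pos(t)\mid\he(t|_u)\ge N\}$.  Then there is a plain tree~$t'$
  that agrees with~$r$ on~$H^+$ and satisfies $I(t')=I(r)$.
\end{proposition}

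\begin{proof}
  If $H$ is empty, then $r$ is plain.  Otherwise $\varepsilon\in H$, and it
  suffices to establish agreement.  List the nonzero colors in order of
  nonincreasing level, and let $r_i$ be~$t$ with the tags of the first~$i$
  colors only.  Within a subtree of~$r_i$ at a position $u\notin H$, the tags
  of a position depend only on the height of its subtree.  Hence
  $V(r_i|_u)=V(t|_u)$ for all~$i$ and all $u\notin H$.  Starting with
  $t_0=t$, we construct plain trees~$t_i$ with two properties.
  \begin{enumerate}
  \item[(a)] The trees $t_i$ and~$r_i$ agree on~$H^+$.
  \item[(b)] If the color of a window position~$w$ is nonzero and not among
    the first~$i$, then $t_i|_w$ is $(\ell,U_{t|_w})$-movable, where $\ell$
    is the level of~$t|_w$.
  \end{enumerate}
  Both hold for $i=0$ because the scale is good.

  Let $X$ be the set of positions of the next color, let $b$ be their common
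  subtree in~$t$, and let $\ell$ be its level.  The positions in~$X$ are
  pairwise parallel.  So far, only colors of higher level have put tags below
  them.  By legality, the subtrees $r_i|_w$ with $w\in X$ therefore coincide.
  By~(a), the subtrees $t_i|_w$ with $w\in X$ are all the same tree~$a$.
  Property~(b) with $n=\he(t_i)$ yields a tree~$a'$ as in the definition of
  $(\ell,U_b)$-movability.  We obtain~$t_{i+1}$ by substituting~$a'$ at all
  positions in~$X$.

  A window position whose color is still to be treated is either parallel to
  all positions in~$X$, or it has lower level and lies at depth less than~$K$
  below one of them.  Since $\tau_\ell(a')=\tau_\ell(a)$, property~(b) is
  preserved.

  For~(a), note that every position of~$H^+$ below some $w\in X$ has the
  form~$wy$ with $|y|\le2K$.  As $a$ and~$a'$ have the same $2K$-type, the
  symbols on~$H^+$ and the vectors on $H^+\setminus H$ are preserved.  By
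  Lemma~\ref{lm:local}, it remains to compare equalities.  We divide $H^+$
  into three groups.
  \begin{enumerate}
  \item \emph{Proper prefixes of positions in~$X$.}  In~$t_{i+1}$ their
    subtrees have height greater than~$\he(a')$.  In~$r_{i+1}$ their subtrees
    contain the new tag, but not at the root.
  \item \emph{Positions $wy$ with $w\in X$ and $y\in U_b$.}  In~$t_{i+1}$
    their subtrees have height in $(\he(t_i),\he(a')]$.  In~$r_{i+1}$ they
    carry the new tag.
  \item \emph{All other positions.}  Their subtrees are unchanged in both
    trees.  They have height at most~$\he(t_i)$ in~$t_{i+1}$ and do not
    contain the new tag in~$r_{i+1}$.
  \end{enumerate}
  In both trees, subtrees from different groups are thus different.  Within
  the third group nothing changes.  Within the second group the equalities
  also stay as they were: in~$t_{i+1}$ because the $2K$-type is preserved,
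  and in~$r_{i+1}$ because the new tag is distributed by height.  Finally,
  let $u$ and~$v$ be in the first group.  The occurrences of~$a'$
  in~$t_{i+1}$ are exactly the positions in~$X$, and so are the topmost
  occurrences of the new tag in~$r_{i+1}$.  In either tree, the subtrees at
  $u$ and~$v$ are therefore equal if and only if they were equal before and
  $\{y\mid uy\in X\}=\{y\mid vy\in X\}$.  This proves~(a), and the last
  tree~$t_i$ is the desired~$t'$.
\end{proof}

\subsection*{Equality of Images}
In an abelian group, a function on a finite partial order can be recovered
from its sums over principal ideals.  This fails in a monoid, but the total
sum is still determined.  We write $\alpha(D)=\sum_{p\in D}\alpha(p)$ and
$\down p=\{p'\mid p'\preceq p\}$.

\begin{lemma}\label{lm:moebius}
  Let $(P,\preceq)$ be a finite preorder, and let $\alpha$ and~$\beta$
  map~$P$ into a commutative monoid.  If $\alpha(\down p)=\beta(\down p)$ for
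  all $p\in P$, then $\alpha(P)=\beta(P)$.
\end{lemma}

\begin{proof}
  We show $\alpha(D)=\beta(D)$ for all downward closed sets~$D$ by induction
  on~$|D|$.  For $D\neq\emptyset$, let $E$ be a maximal equivalence class of
  the preorder in~$D$, and let $p\in E$.  Put $Y=\down p\setminus E$ and
  $Z=D\setminus\down p$.  The induction hypothesis applies to $Y\cup Z$ and
  to~$Y$, so
  \begin{align*}
    \alpha(D)&=\alpha(Y\cup Z)+\alpha(E)=\beta(Z)+\beta(Y)+\alpha(E)
               =\beta(Z)+\alpha(Y)+\alpha(E)\\
             &=\beta(Z)+\alpha(\down p)=\beta(Z)+\beta(\down p)=\beta(D)
               \enspace.\qedhere
  \end{align*}
\end{proof}

By~\eqref{eq:order}, letting $s'\preceq s$ if $g(s)$ admits~$s'$ defines a
preorder on~$h^{-1}(t)$.  We obtain the following consequence.

\begin{corollary}\label{cor:generic}
  Fix any scale and a plain tree~$t$.  If $\alpha,\beta\colon h^{-1}(t)\to S$
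  have different total sums, then there is $s\in h^{-1}(t)$ such that their
  sums over the preimages admitted by~$g(s)$ differ.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
  Take the disjoint union of the two source alphabets, and extend $A$
  and~$A'$ by the weight~$0$.  After also taking the disjoint union of the
  automata, we may assume that $h=h'$ and that $A$ and~$A'$ come from one WTA
  with two choices of final weights.  They define weights $I$ and~$I'$ on
  tagged trees, both of which are determined by~$V$.  Say that a scale
  \emph{confirms} equality if $I(g(s))=I'(g(s))$ for all $s\in T_\Sigma$.
  This property of a scale is decidable by Lemma~\ref{lm:finite}.

  If some scale confirms equality, then $h_A=h_{A'}$ by
  Corollary~\ref{cor:generic}.  Conversely, let $h_A=h_{A'}$, and take a good
  scale, which exists by Lemma~\ref{lm:good}.  By
  Proposition~\ref{prop:realize}, each~$g(s)$ has the same vector as some
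  plain tree, so this scale confirms equality.  We thus search in parallel
  for a plain tree on which the images differ and for a confirming scale.
  Exactly one of the searches succeeds.
\end{proof}

\subsection*{Witnesses of Nonregularity}
To refute regularity, we need infinite families of plain trees whose
behavior can be verified in finite time.

\begin{definition}
  A \emph{pump} is a pair~$(L,z)$ of a plain pattern~$L$ and a plain
  tree~$z$ such that
  \begin{itemize}
  \item $L$ has exactly one variable~$x$, and all its occurrences have depth
    greater than~$K$,
  \item $z$ is not a subtree of~$L$, and
  \item $L[z]$ and $L[L[z]]$ have the same vectors at all top positions.
  \end{itemize}
  Let $(L_1,z_1),\dotsc,(L_k,z_k)$ be pumps, and let $P$ be a plain pattern
  with variables among $x_1,\dotsc,x_k,y_1,\dotsc,y_k$.  For $k$-tuples $a$
  and~$b$, we obtain $P\langle a;b\rangle$ from~$P$ by substituting
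  $L_i[a_i]$ for~$x_i$ and $L_i[b_i]$ for~$y_i$.  Let $z_i^\sharp$
  and~$z_i^\flat$ be~$z_i$ with the tag~$\sharp_i$ and~$\flat_i$,
  respectively, added at the root, where these $2k$ tags are distinct.  The
  pumps and~$P$ form a \emph{witness} if
  \[ I\bigl(P\langle z^\sharp;z^\sharp\rangle\bigr)\ne
     I\bigl(P\langle z^\sharp;z^\flat\rangle\bigr)\enspace. \]
\end{definition}

Being a witness is clearly decidable.  A substitution is \emph{faithful} on
a pattern if it maps different subpatterns to different trees.  By
descending to a position where two subpatterns differ, we see that a
substitution can fail to be faithful only by giving some variable the same
value as a different subpattern.

\begin{proposition}\label{prop:sound}
  If there is a witness, then $h_A$ is not regular.
\end{proposition}

\begin{proof}
  First consider a single pump~$(L,z)$.  No tree $L^n[z]$ is a subtree
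  of~$L$ or of~$L[L]$, so substituting it for~$x$ is faithful on both
  patterns.  We claim that all $L^n[z]$ with $n\ge1$ have the same vectors at
  the top positions.  Suppose that this holds for $L^n[z]$
  and~$L^{n+1}[z]$, as it does for $n=1$.  Apply Lemma~\ref{lm:local} to
  $L^{n+1}[z]$ and $L^{n+2}[z]$, where $H$ consists of the proper prefixes of
  the variable positions of~$L$.  All positions in~$H^+$ belong to the
  pattern~$L[L]$, so symbols and equalities coincide there.  Every position
  in $H^+\setminus H$ carries a ground subtree of~$L$ or is a top position of
  a tree substituted into~$L$.  This proves the claim.  The tree
  $L[z^\sharp]$ has the same vectors as~$L[z]$, since it arises by adding a
  tag uniformly.

  Now suppose that $h_A$ is regular.  For each~$i$, infinitely many trees
  $L_i^n[z_i]$ lie in one class of~$\approx_{h_A}$.  Let $d$ be the height of
  the pattern $P\langle x;y\rangle$.  Choose $a_i$ and~$b_i$ from these trees
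  such that the heights of $a_1,\dotsc,a_k,b_1,\dotsc,b_k$ all exceed~$d$ and
  differ pairwise by more than~$d$.  Comparing heights shows that
  substituting $a$ and~$b$ is faithful on $P\langle x;y\rangle$.  So is
  substituting $z^\sharp$ and~$z^\flat$, because of the tags at their roots.
  We apply Lemma~\ref{lm:local} as before, with $H$ the set of proper
  prefixes of the variable positions of~$P$, and obtain
  $I(P\langle a;b\rangle)=I(P\langle z^\sharp;z^\flat\rangle)$.  The same
  argument for $P\langle x;x\rangle$ gives
  $I(P\langle a;a\rangle)=I(P\langle z^\sharp;z^\sharp\rangle)$.  But
  $a_i\approx_{h_A}b_i$ for all~$i$, so
  $I(P\langle a;a\rangle)=I(P\langle a;b\rangle)$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:complete}
  If $h_A$ is not regular, then there is a witness.
\end{proposition}

\begin{proof}
  Fix a good scale.  We find a generic tree whose weight changes when a large
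  subtree is isolated, insert loops into it, and remove its tags.

  \medskip\noindent\emph{Step 1: A generic tree.}
  There are infinitely many plain trees $t_0,t_1,\dotsc$ that are pairwise
  inequivalent under~$\approx_{h_A}$.  Passing to a subsequence, we may
  assume that they have the same $K$-type and that for each top position~$y$
  either $t_i|_y$ is constant or its height tends to infinity.  Let $U$ be
  the set of positions of the second kind, so $\varepsilon\in U$.  Let
  $m\ge N+K$ bound the heights of the constant subtrees.

  Let $C$ be a context with its variable at~$w$.  By Lemma~\ref{lm:isolate},
  $I^{w,U}(C[t_i])=I(C[t_j])$ for all sufficiently large~$j$, so this value
  does not depend on~$i$.  Hence at most one index~$i$ satisfies
  $I(C[t_i])=I^{w,U}(C[t_i])$ for all~$C$.  For every $n\ge m$ we thus find a
  plain tree~$t$ and a position~$w$ such that $I(t)\ne I^{w,U}(t)$ and the
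  top subtrees of~$t|_w$ have height greater than~$n$ at the positions in~$U$
  and at most~$m$ elsewhere.  We fix an~$n$ that is large enough for Step~2.

  For a tagged tree~$r$ with underlying tree~$t$, let $r^*$ be obtained by
  adding one new tag to all positions below~$w$ whose subtrees have height
  greater than~$m$.  This addition is uniform within~$r|_w$, so
  $I(r^*)=I^{w,U}(r)$ by Lemma~\ref{lm:isolate}.  Moreover, $r^*$ admits a
  preimage if and only if both $r$ and~$t^*$ do.  Let $\alpha(s)=A(s)$, and
  let $\beta(s)$ be~$A(s)$ if $t^*$ admits~$s$ and $0$ otherwise.
  Corollary~\ref{cor:generic} yields $s\in h^{-1}(t)$ such that $r=g(s)$
  satisfies
  \begin{equation}\label{eq:differ}
    I(r)\ne I^{w,U}(r)\enspace.
  \end{equation}

  \medskip\noindent\emph{Step 2: Loops.}
  Let $\zeta_0\in\pos(s)$ be the first component of the origin of~$w$.  For
  each $y\in U$, follow a longest path downward from~$wy$.  Within $K(K+1)$
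  steps it meets a copy of a position of~$s$ at depth exactly $K+1$
  below~$\zeta_0$.  Let $\zeta_1,\dotsc,\zeta_k$ be the distinct positions
  obtained in this way.  They are pairwise parallel, and
  $\he(h(s|_{\zeta_i}))>n-K(K+1)$.  Their copies below~$w$ lie at depth
  greater than~$K$ below~$w$.

  Recall that $e$ has finite range and that neither this range nor~$m$
  depends on~$n$.  For large~$n$, the pigeonhole principle along a longest
  path of $h(s|_{\zeta_i})$ gives a position~$\zeta_i'$ below~$\zeta_i$ and a
  position~$\zeta_i''$ at depth greater than~$K$ below~$\zeta'_i$ with
  \[ e(s|_{\zeta'_i})=e(s|_{\zeta''_i})\qquad\text{and}\qquad
     \he\bigl(h(s|_{\zeta''_i})\bigr)>m\enspace. \]
  Both subtrees are tall.  Let $r_i$ and~$r'_i$ be the subtrees of~$r$ at the
  copies of $\zeta'_i$ and~$\zeta_i''$, respectively, and let $e_i$ be their
  common signature.  We obtain a tagged pattern~$P_0$ from~$r$ by putting
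  $y_i$ at the copies of~$\zeta'_i$ below~$w$ and $x_i$ at its other copies.
  A top subtree of $P_0|_w$ contains a variable if and only if its position
  is in~$U$.  Similarly, we write $r_i=M_i[r'_i]$, where the variable
  of~$M_i$ stands at the copies of~$\zeta''_i$ and hence only at depth
  greater than~$K$.  By Lemma~\ref{lm:structure}(2), the sets of tags of
  $P_0$, the~$M_i$, and the~$r'_i$ are pairwise disjoint.

  Let $M'_i$ and~$M''_i$ be two versions of~$M_i$ whose tags are renamed to
  new and disjoint sets.  Starting with~$r_i$, we substitute alternately into
  $M''_i$ and~$M'_i$.  After each step, a nonplain top subtree contains a tag
  of the pattern just used or a tag of~$r_i$.  Neither occurs in the next
  pattern, so all these substitutions are private.  By
  Lemma~\ref{lm:private}, all trees obtained have signature~$e_i$.  Put
  $\tilde L_i=M'_i[M''_i]$, and let $\hat r$ be the result of substituting
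  $\tilde L_i^3[r_i]$ for both $x_i$ and~$y_i$ in~$P_0$.
  Lemma~\ref{lm:private} gives $I(\hat r)=I(r)$ and
  $I^{w,U}(\hat r)=I^{w,U}(r)$.

  The tree~$\hat r$ is legal.  Indeed, $\he(r_i)>N+K$, so every window
  position of~$\hat r$ lies in an occurrence of some~$r_i$ or in a ground
  subtree of $P_0$, $M'_i$, or~$M''_i$.  There it inherits its color and its
  tags from the legal tree~$r$, up to the renamings.

  \medskip\noindent\emph{Step 3: The witness.}
  Proposition~\ref{prop:realize} yields a plain tree~$t'$ that agrees
  with~$\hat r$ on~$H^+$, where $H$ is the set of positions of~$\hat r$ with
  subtrees of height at least~$N$.  The paths to the substituted occurrences
  of the~$r_i$ lie in~$H$, so the subtrees branching off these paths have
  their roots in~$H^+$.  Those that are equal in~$\hat r$ are also equal
  in~$t'$.  Hence $t'$ is obtained from a plain pattern~$P'_0$ by
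  substituting $L_i^3[a_i]$ for $x_i$ and~$y_i$.  Here $a_i$ is a plain tree,
  $L_i$ is a plain pattern, and $P'_0$ and~$L_i$ have their variables at the
  same positions as $P_0$ and~$\tilde L_i$.

  Put $z_i=L_i[a_i]$.  This tree is too large to be a subtree of~$L_i$.  By
  agreement, both $L_i[z_i]$ and $L_i[L_i[z_i]]$ have the top vectors
  recorded in~$e_i$.  Thus $(L_i,z_i)$ is a pump.  With
  $P=P'_0\langle x;y\rangle$ we have $t'=P\langle z;z\rangle$.

  The trees $P\langle z^\sharp;z^\sharp\rangle$ and
  $P\langle z^\sharp;z^\flat\rangle$ arise from~$t'$ by adding tags at
  positions in~$H$.  We may assume that these tags do not occur in~$\hat r$.
  Adding them at the same positions of~$\hat r$ gives trees
  $\hat r^{\sharp\sharp}$ and~$\hat r^{\sharp\flat}$.  After such an
  addition, two subtrees are equal if and only if they were equal before and
  received the same new tags at the same relative positions.  Subtrees at
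  positions outside~$H$ are unchanged.  By Lemma~\ref{lm:local}, agreement
  on~$H^+$ therefore persists, and
  \[ I\bigl(P\langle z^\sharp;z^\sharp\rangle\bigr)=I(\hat r^{\sharp\sharp})
     \qquad\text{and}\qquad
     I\bigl(P\langle z^\sharp;z^\flat\rangle\bigr)=I(\hat r^{\sharp\flat})
     \enspace. \]

  In~$\hat r^{\sharp\sharp}$, the tag~$\sharp_i$ has been put on occurrences
  of $\tilde L_i[r_i]$.  There are no other occurrences of this tree
  in~$\hat r$: any occurrence contains a tag of~$r_i$, so it lies above or
  below a tagged one, and it has the same size.  The addition is thus
  uniform, and $\hat r^{\sharp\sharp}$ agrees with~$\hat r$ everywhere.  In
  particular, $I(\hat r^{\sharp\sharp})=I(r)$.  Finally,
  $\hat r^{\sharp\flat}$ arises from~$\hat r^{\sharp\sharp}$ by renaming each
  $\sharp_i$ to~$\flat_i$ below~$w$.  This preserves the $K$-type at~$w$ and
  the top subtrees outside~$U$, while every top subtree at a position in~$U$
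  now contains a tag that occurs only below~$w$.  By Lemma~\ref{lm:isolate},
  \[ I(\hat r^{\sharp\flat})=I^{w,U}(\hat r^{\sharp\sharp})
     =I^{w,U}(\hat r)=I^{w,U}(r)\enspace. \]
  In view of~\eqref{eq:differ}, we have found a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
  We run two searches in parallel.  The first enumerates all WTA
  over~$\Delta$ and uses part~(1), with $h'$ the identity, to test whether
  they generate~$h_A$.  The second looks for a witness.  The first succeeds
  if and only if $h_A$ is regular.  By Propositions~\ref{prop:sound}
  and~\ref{prop:complete}, the second succeeds if and only if it is not.
\end{proof}

\begin{corollary}\label{cor:lf}
  Over every computable locally finite semiring, the weighted HOM-problem
  and the equality of homomorphic images are decidable.
\end{corollary}

\begin{proof}
  The weights in the input generate a finite subsemiring~$S_0$, which can be
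  computed and contains all values of the images.  If $h_A$ is generated by a
  WTA over the whole semiring, then the weights of that WTA also generate a
  finite subsemiring.  Hence $\approx_{h_A}$ has finite index, and $h_A$ is
  regular over~$S_0$.  We can therefore apply Theorem~\ref{thm:main}
  to~$S_0$.
\end{proof}

\section{Beyond Local Finiteness}
The tropical semiring $(\N\cup\{\infty\},\min,+)$ and the arctic semiring
$(\N\cup\{-\infty\},\max,+)$ are commutative and idempotent, but not locally
finite.  The following theorem applies to both, and also to the rational
\textsc{Viterbi} semiring $([0,1]\cap\mathbb Q,\max,\cdot)$.

\begin{theorem}\label{thm:hard}
  Let $S$ be a commutative, idempotent semiring with an element~$c$ that is
  comparable with~$1$ and has pairwise distinct powers.  Then the weighted
  HOM-problem over~$S$ is $\Sigma^0_2$-hard.  If $S$ is computable, then it
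  is $\Sigma^0_2$-complete.
\end{theorem}

We encode counter machines by weighted automata that punish errors, following
the idea of \textsc{Almagor}, \textsc{Boker}, and
\textsc{Kupferman}~\cite{abk}.  The weight of a copying preimage will be
absorbed unless the copied subtree describes a correct computation.

\begin{proof}
  For computable~$S$, regularity says that there exists a WTA that agrees
  with~$h_A$ on all trees, which is a $\Sigma^0_2$-condition.

  For hardness, recall that it is $\Sigma^0_2$-complete whether a
  \textsc{Turing} machine halts on only finitely many inputs~\cite{rogers},
  and that two counters can simulate a \textsc{Turing} machine on a suitably
  coded input~\cite{minsky}.  Guessing the input first, we see that it is
  $\Sigma^0_2$-hard whether a nondeterministic two-counter machine, started
  with empty counters, has only finitely many accepting computations.  Let
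  $\Gamma$ be the set of transitions of such a machine.  Each transition
  changes a counter by at most~$1$ or tests a counter for zero.  Let
  $W\subseteq\Gamma^+$ be the regular language of paths from the initial to
  an accepting state.

  For $\gamma\in\Gamma^+$ of length~$n$, compute the counter values along
  $\gamma$ in~$\mathbb Z$.  Let $\err(\gamma)$ be the largest of the
  following \emph{candidates}: the number~$0$, the negative of the value of a
  counter after a prefix, and the value of a counter at one of its zero
  tests.  Then $\gamma$ is an accepting computation if and only if
  $\gamma\in W$ and $\err(\gamma)=0$.

  Let $\eta=1$ if $c\ge1$ and $\eta=-1$ if $c\le1$.  Then $c^{n+\eta d}$ is
  strictly increasing in~$d$ for $-n\le d\le n$.  A weighted string automaton
  can guess a candidate and charge $c^{1+\eta d}$ for each letter that
  contributes $d\in\{-1,0,1\}$ to it.  It computes
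  $B(\gamma)=c^{n+\eta\err(\gamma)}$.  A second automaton computes
  $B'(\gamma)=c^{n+\eta}$ for $\gamma\in W$ and $B'(\gamma)=0$ otherwise.
  Thus $B'(\gamma)>B(\gamma)$ if $\gamma$ is an accepting computation, and
  $B'(\gamma)\le B(\gamma)$ in all other cases.

  Let $\Delta$ consist of a nullary symbol, a binary symbol~$\sigma$, and the
  unary symbols $\Gamma\times\{0,1\}$.  We regard nonempty words over
  $\Gamma\times\{0,1\}$ as unary trees and apply $B$ and~$B'$ to them by
  ignoring the bits.  Let $\Sigma=\Delta\cup\{\delta^{(1)}\}$, let
  $h(\delta)=\sigma(x_1,x_1)$, and let $h$ be the identity on~$\Delta$.  For
  such words $u$ and~$v$, put $A(\sigma(u,v))=B(u)$ and $A(\delta(u))=B'(u)$,
  and let $A$ be~$0$ elsewhere.  Then $A$ is effectively regular, and
  \[ h_A\bigl(\sigma(u,v)\bigr)=
     \begin{cases}
       B(u)+B'(u)&\text{if }u=v\\
       B(u)&\text{otherwise.}
     \end{cases} \]
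  If there are finitely many accepting computations, then $h_A$ is the sum of
  the regular weighted tree language $\sigma(u,v)\mapsto B(u)$ and one with
  finite support.  Hence it is regular.

  Now suppose that there are infinitely many and that some WTA
  generates~$h_A$.  Since $S$ is commutative, the weight of a tree is the sum
  over all runs of the product of their transition weights and their final
  weight.  Let $\gamma$ be an accepting computation of length~$n$.  For each
  of the $2^n$ words~$u$ that annotate~$\gamma$ with bits, we have
  $h_A(\sigma(u,u))\not\le B(\gamma)$.  So some run~$\rho_u$ on $\sigma(u,u)$
  has a weight that is not bounded by~$B(\gamma)$.  Record the state
  of~$\rho_u$ at position~$1$ and the number of times it uses each transition
  in the left subtree.  The number of possible records is polynomial in~$n$.
  For large~$n$, two different annotations $u$ and~$v$ therefore have the
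  same record.  Replacing the left part of~$\rho_v$ by that of~$\rho_u$ gives
  a run on $\sigma(u,v)$ with the same weight as~$\rho_v$.  This contradicts
  $h_A(\sigma(u,v))=B(\gamma)$.
\end{proof}

Every element is comparable with~$1$ if the order of the semiring is total,
and also if the semiring is absorptive, that is, $1+a=1$ for all~$a$.  For
such semirings we obtain a complete classification.

\begin{corollary}\label{cor:dichotomy}
  Let $S$ be a computable, commutative, idempotent semiring in which every
  element is comparable with~$1$.  The weighted HOM-problem over~$S$ is
  decidable if $S$ is locally finite, and $\Sigma^0_2$-complete otherwise.
\end{corollary}

\begin{proof}
  The first claim is Corollary~\ref{cor:lf}.  Suppose that every element has
  only finitely many powers.  Then finitely many elements have finitely many
  products by commutativity, and these have finitely many sums by
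  idempotence, so $S$ is locally finite.  Otherwise some element has pairwise
  distinct powers, and Theorem~\ref{thm:hard} applies.
\end{proof}

We do not know whether comparability with~$1$ can be dropped from
Corollary~\ref{cor:dichotomy}, or whether the exponential upper bound of the
\textsc{Boolean} case~\cite{creus} holds for all finite semirings.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lm:private}]
  Write $q\theta$ for $q[r_1,\dotsc,r_k]$.  We show that the equalities
  between the subtrees in question are determined by~$p$ and the signatures.
  There are three kinds of comparisons.
  \begin{enumerate}
  \item \emph{A top subtree of~$r_i$ and a top subtree of~$r_j$.}  If $i=j$,
    then the $K$-type decides.  If $i\ne j$, then privacy shows that they can
    be equal only if both are plain, and plain top subtrees are listed in the
    signatures.
  \item \emph{A top subtree~$r_i|_y$ and a tree~$q\theta$, where $q$ is a
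    nonvariable subpattern of~$p$.}  Suppose that they are equal and that $q$
    contains a variable~$x_j$.  Then $r_j$ is a proper subtree of~$r_i$.
    Privacy forces $j=i$, which is impossible.  So equality requires $q$ to
    be ground.  By privacy, it then holds if and only if $r_i|_y$ is plain
    and equal to~$q$.
  \item \emph{Trees $q\theta$ and~$q'\theta$ for subpatterns $q$ and~$q'$
    of~$p$.}  They are equal if and only if $q=q'$.  Otherwise, descending to
    a position where $q$ and~$q'$ differ would give $r_i=q''\theta$ for some
    subpattern $q''\ne x_i$, which the first two cases exclude.
  \end{enumerate}
  The symbols at all positions in question and the vectors at the top
  positions of the~$r_i$ are determined as well.  Lemma~\ref{lm:local},
  applied to the set of nonvariable positions of~$p$, gives agreement.  Every
  top position of~$p\theta$ is among the positions considered.  The plain top
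  subtrees of~$p\theta$ are plain ground subtrees of~$p$ or plain top
  subtrees of some~$r_i$, so the signature is determined, too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:structure}]
  Let $t=h(s)$.

  (1) A longest path in a subtree of height at least $N+K-1$ contains $K$
  consecutive window positions, none of which is a leaf.  The inner positions
  of a pattern~$h(\sigma)$ have depth at most $K-1$.  Hence one of these
  window positions, say~$w$, is a copy of some $\zeta\in\pos(s)$.  Let
  $b=t|_w$.  If $[u]_b$ is a copy of~$\zeta$ and $u\sim_s v$, then $v$ also
  lies below a copy of~$\zeta$, and this copy is~$[v]_b$.  The class of~$w$
  under~$\equiv_s$ therefore consists of copies of~$\zeta$ and does not
  contain~$0$.  Since $\he(b)>\kappa(b)$, the position~$w$ carries a tag.

  (2) Since $s|_\zeta$ is tall, no window position is a proper prefix of a
  copy of~$\zeta$.  Moreover, if $u\sim_s v$, then either both or neither of
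  $u$ and~$v$ lie below a copy of~$\zeta$.  Thus none of the
  pairs~\eqref{eq:pairs} links a window position below a copy of~$\zeta$ to
  one that is not.  For copies $o$ and~$o'$ of~$\zeta$, we have
  $oy\sim_s o'y'$ if and only if $y\sim_{s|_\zeta}y'$.  It follows for all
  window positions $w$ and~$w'$ of $h(s|_\zeta)$ that $ow\equiv_s o'w'$ if
  and only if $w\equiv_{s|_\zeta}w'$, and that $ow\equiv_s0$ if and only if
  $w\equiv_{s|_\zeta}0$.  So below every copy, $\chi_s$ is the same renaming
  of~$\chi_{s|_\zeta}$, and its nonzero colors are used nowhere else.

  (3) The subtree at a window position of the remaining pattern does not
  contain a copy of any~$i$ with tall~$s_i$, because its height is less than
  $N+K$.  These window positions and their subtrees are thus determined
  by~$h(\sigma)$ and the~$s_i$ that are not tall.  The same data determine
  the relation~$\sim_s$ on the positions of the pattern.  Hence they
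  determine the pairs~\eqref{eq:pairs} that involve these window positions,
  and by~(2) also their colors and the resulting tags, up to renaming.
\end{proof}

\end{document}
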